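\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\lam}{\lambda}
\newcommand{\da}{\downarrow}
\newcommand{\bz}{\mathbb Z}
\newcommand{\LG}{\mathcal L_G}

\title{A short proof of the classification of smooth and palindromic
Schubert varieties in affine Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\setcounter{tocdepth}{1}
\begin{small}\tableofcontents\end{small}

\section{Introduction}

Fix a compact Lie group $G$ that is simple and simply connected, and let
$\LG$ be its affine Grassmannian. The Iwahori orbits on $\LG$ are cells
indexed by the coroot lattice $Q^\vee$, and their closures $X_\lam$ are the
affine Schubert varieties. Billey and Mitchell \cite{BM1} found which of
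these are smooth and which have a palindromic Poincar\'e polynomial. This
paper gives short proofs of both of their theorems, in all types.

The orbit of the basepoint under a proper standard parabolic subgroup of
the loop group is called a \emph{closed parabolic orbit}. It is a
homogeneous Schubert variety.

\begin{theorem}[Billey--Mitchell]\label{smooth}
For $\lam\in Q^\vee$, these conditions are equivalent:
\begin{enumerate}
\item[a)] $X_\lam$ is smooth;
\item[b)] Poincar\'e duality holds for $X_\lam$ with integer coefficients;
\item[c)] $X_\lam$ is a closed parabolic orbit.
\end{enumerate}
\end{theorem}

Put $d=\dim X_\lam$ and $b_i=\operatorname{rank}H_{2i}X_\lam$. The variety
is \emph{palindromic} if $b_i=b_{d-i}$ for all $i$, and a \emph{chain} if
$b_0=\dots=b_d=1$. In type $A_n$ it is \emph{spiral} if, for some $k\ge1$,
it is indexed by the word $s_{kn-1}\cdots s_1s_0$ (subscripts mod $n+1$) or
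by the image of that word under $s_i\mapsto s_{-i}$.

\begin{theorem}[Billey--Mitchell]\label{pal}
The palindromic Schubert varieties in $\LG$ are exactly
\begin{enumerate}
\item[a)] the closed parabolic orbits;
\item[b)] the chains;
\item[c)] the spiral varieties, in type $A_n$;
\item[d)] $X_\lam$ for $\lam=3\omega_1^\vee-\omega_3^\vee$, in type $B_3$.
\end{enumerate}
\end{theorem}

By the Carrell--Peterson theorem \cite{Carrell}, this is also the list of
rationally smooth Schubert varieties. We will not use that fact.

The proof of Theorem~\ref{smooth} in \cite{BM1} first classifies the
chains, then enumerates the candidates in each type and compares their
number with the number of closed parabolic orbits. For Theorem~\ref{pal} it
develops criteria for Bruhat coverings and applies them to the
anti-dominant, dominant and mixed cases in turn. A second treatment of
palindromy \cite{BM2} uses colored partitions, type by type and with
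computer assistance. Pruett \cite{Pruett} obtained the simply-laced list
from canonical reduced words. Haines and Richarz \cite{HR} treat the
varieties stable under the positive loop group, using geometric Satake and
Howe's list of weight-multiplicity-free representations. Their list
contains (c) and (d) in the form used in \S\ref{s:spiral}.

We keep the framework of \cite{BM1}: Mozes' numbers game \cite{Mozes}, the
comparison of the top of a Bruhat interval with its bottom, bounds on
labels coming from the highest root, and the Chevalley formula. The saving
comes mainly from a pigeonhole argument, Lemma~\ref{key}. With it we need
no classification of chains, no count of orbits, no general covering
criterion, and no separate argument in type $E$. Some short case
distinctions remain, chiefly at the multiple bonds. No result of
\cite{BM1,BM2} is assumed.

\bigskip\noindent\emph{Outline of the proofs:} A coweight is a labelling of
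the affine Dynkin diagram whose sum, weighted by the marks, is $1$. Let $h$
be the largest mark. There is one cell in each dimension up to $h$, so the
first $h$ steps down from a palindromic $\lam$ are forced. Each step takes
place at a node. If the first node does not have mark $1$, the marks of the
$h$ nodes cannot increase strictly. Where they stop increasing, the
weighted sum determines the whole labelling, unless the step crosses a
multiple bond. Integral duality excludes that exception, and
Theorem~\ref{smooth} follows. For Theorem~\ref{pal} we add two elementary
lemmas on elements that cover only one element.

\section{Notation}

Nodes are numbered, and coordinates $e_j$ chosen, as in \cite{Bourbaki}.
We take $n\ge3$ in type $B_n$, $n\ge2$ in type $C_n$, and $n\ge4$ in type
$D_n$.

\medskip
$\Phi$, $W$, $\mathfrak t$: root system of rank $n$, Weyl group, real span
of the coroots

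$S=\{s_1,\dots,s_n\}$, $\tilde S=S\cup\{s_0\}$: nodes of the finite and
affine diagrams

$\tilde W$, $\tilde W_I$: affine Weyl group, subgroup generated by
$I\subset\tilde S$

$\alpha_s$ ($s\in S$), $\theta$: simple roots, highest root; we put
$\alpha_{s_0}=-\theta$

$a_s$: simple affine roots, namely $a_s=\alpha_s$ for $s\in S$ and
$a_{s_0}=1-\theta$

$\mathcal A$: the open alcove in $\mathfrak t$ on which every $a_s$ is
positive

$r_a$: reflection in the affine root $a=\alpha+k$, so that
$r_a\mu=\mu-a(\mu)\alpha^\vee$

$P^\vee$, $\omega_s^\vee$: coweight lattice, fundamental coweights

$r\in\{1,2,3\}$: ratio of squared root lengths; if $r=1$, all nodes are long

\bigskip\noindent\emph{Marks.} The \emph{marks} are the positive integers
$m_s$ such that
\begin{equation}\label{level}
\sum_{s\in\tilde S}m_s\,a_s=1 .
\end{equation}
A node of mark $1$ is \emph{special}. Let $h$ be the largest mark and $g$
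the largest mark of a long node. Arrows in the table point to short nodes.
\begin{center}
\begin{tabular}{llcc}
 & marks & $g$ & $h$\\ \hline
$A_n$ & all $1$ & 1 & 1\\
$B_n$ & $1$ at the leaves $s_0,s_1$, otherwise $2$; only $s_n$ is short & 2 & 2\\
$C_n$ & $1\Rightarrow2-\cdots-2\Leftarrow1$ & 1 & 2\\
$D_n$ & $1$ at the four leaves, otherwise $2$ & 2 & 2\\
$E_6$ & three paths $1-2-3$ sharing their last node & 3 & 3\\
$E_7$ & $1-2-3-4-3-2-1$, with a $2$ joined to the $4$ & 4 & 4\\
$E_8$ & $1-2-3-4-5-6-4-2$, with a $3$ joined to the $6$ & 6 & 6\\
$F_4$ & $1-2-3\Rightarrow4-2$ (nodes $s_0,\dots,s_4$) & 3 & 4\\
$G_2$ & $1-2\Rrightarrow3$ (nodes $s_0,s_2,s_1$) & 2 & 3
\end{tabular}
\end{center}
Outside type $A$ the diagram is a tree. The table shows two further facts.
\begin{enumerate}
\item[(M1)] Each special node begins an \emph{arm}: a path $u_1,\dots,u_h$
with marks $1,\dots,h$, in which $u_1,\dots,u_{h-1}$ have no neighbors off
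the path. The nodes $u_1,\dots,u_g$ are long, and $g\ge h-1$.
\item[(M2)] Adjacent nodes whose marks differ by one lie on an arm.
Adjacent nodes with equal marks occur only in the classical types.
\end{enumerate}

\section{The coweight lattice}

An affine root is \emph{positive} if it is positive on $\mathcal A$. For
$\lam\in P^\vee$, let $\ell(\lam)$ be the number of positive affine roots
$a$ with $a(\lam)<0$. The Bruhat order is generated by the relations
$r_a\lam<\lam$ for such $a$. On $Q^\vee=\tilde W/W$ these are the usual
length and order. The poset is graded by $\ell$, and $b_i$ is the number of
$\mu\le\lam$ of length $i$; see \cite[\S2.5]{BB} and
\cite[Chapters 7 and 13]{Kumar}.

Counting the hyperplanes between $\lam$ and any $x\in\mathcal A$ gives
\begin{equation}\label{length}
\ell(\lam)=\sum_{\alpha>0}\bigl\lfloor|\alpha(\lam-x)|\bigr\rfloor
=\sum_{\alpha>0}f(\alpha(\lam)),\qquad f(k)=\max(k-1,-k).
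\end{equation}
We also use the standard closure relation \cite{Lusztig}: if $\lam$ is
anti-dominant, then
\begin{equation}\label{hull}
\{\mu:\mu\le\lam\}=(\lam+Q^\vee)\cap\operatorname{conv}(W\lam).
\end{equation}

The integers $a_s(\lam)$, $s\in\tilde S$, are the \emph{labels} of $\lam$.
In types $C$ and $G_2$ we list them in square brackets, in the order of the
table. Each $\tilde W$-orbit in $P^\vee$ has one element $o$ of length
zero, which has label $1$ at a special node and $0$ elsewhere.

Every automorphism of the affine diagram comes from an isometry of
$\mathcal A$. These \emph{symmetries} permute the labels, preserve length
and order, and act transitively on the special nodes. Each orbit is
therefore a copy of $Q^\vee$, and we may work in $P^\vee$ up to symmetry.
The words ``palindromic'' and ``chain'' keep their meaning there. Call
$\lam$ \emph{parabolic} if it is the largest element of $\tilde W_I\,o$ for
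some proper $I\subset\tilde S$. For $\lam\in Q^\vee$ this says that
$X_\lam$ is a closed parabolic orbit.

\section{The palindromy game I: firing and marks}

If $\lam$ has label $-p<0$ at $t$, then $\lam$ covers
$t\lam=\lam+p\alpha_t^\vee$. We write $\lam\da t\lam$ and say that $t$ is
\emph{fired}. The label at $t$ becomes $p$, and the label at a neighbor $u$
drops by $\kappa(t,u)p$, where $\kappa(t,u)=-\alpha_u(\alpha_t^\vee)$. For
$n\ge2$ we have $\kappa(t,u)=r$ if $t$ is short and $u$ is long, and
$\kappa(t,u)=1$ otherwise.

Every element of positive length has a negative node. Given $\lam$ of
length $d$, we can therefore fix a sequence
$$\lam=\lam_0\da\lam_1\da\cdots\da\lam_d=o .$$
Throughout, $t_i$ denotes the node fired in passing from $\lam_{i-1}$ to
$\lam_i$, and $-p_i$ is its label in $\lam_{i-1}$.

Call an element \emph{thin} if it covers exactly one element. A thin
element has only one negative node. So if $\lam_{i-1}$ is thin, $i<d$ and
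$n\ge2$, then $t_{i+1}$ is adjacent to $t_i$, and
\begin{equation}\label{amp}
p_{i+1}\le p_i\quad\text{unless $t_i$ is short and $t_{i+1}$ is long.}
\end{equation}

\begin{lemma}\label{arm}
Let $u_1,\dots,u_h$ be the arm beginning at the positive node of $o$. For
$1\le k\le h$, the orbit of $o$ has exactly one element of length $k$, and
its label at $u_k$ is $-1$. If $k<h$, its only other nonzero label is $1$,
at $u_{k+1}$. In type $G_2$ there is also exactly one element of length
$4$, namely $[2,-2,1]$.
\end{lemma}

\begin{proof}
An element of length $k$ is obtained by reflecting one of length $k-1$ at a
positive node. By (M1) and induction, the only choice is $u_k$, and it
gives the stated labels. In type $G_2$ the element $[0,2,-1]$ of length $3$
still has only one positive node.
\end{proof}

The next lemma is the main step in both theorems.

\begin{lemma}\label{key}
Suppose that $\lam_0,\dots,\lam_{k-1}$ are thin, that $t_1,\dots,t_k$ have
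marks at most $k$, and that $t_1$ is not special. Then there is a least
$i<k$ with $m_{t_{i+1}}\le m_{t_i}$, and one of the following holds:
\begin{enumerate}
\item[(i)] $d\le2k-2$;
\item[(ii)] the type is $B$, $C$ or $D$, and up to symmetry
$\lam=\pm p_1e_j$ for some $j$;
\item[(iii)] $t_i$ is short, $t_{i+1}$ is long, and $p_{i+1}>p_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
There is no strictly increasing sequence of $k$ integers between $2$ and
$k$, so $i$ exists. Suppose (iii) fails. Then $p_{i+1}\le p_i$ by
\eqref{amp}. The element $\lam_i$ has label $p_i$ at $t_i$ and $-p_{i+1}$
at $t_{i+1}$, so evaluating \eqref{level} on it gives
$$(m_{t_i}-m_{t_{i+1}})\,p_i+m_{t_{i+1}}(p_i-p_{i+1})+R=1 ,$$
where $R$ is the contribution of the other nodes. Since $\lam_i$ is thin,
all three terms are nonnegative integers.

If $m_{t_i}>m_{t_{i+1}}$, then these marks differ by one, $p_i=p_{i+1}=1$,
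and $R=0$. By (M2) and Lemma~\ref{arm},
$\ell(\lam_i)=m_{t_{i+1}}\le k-1$. This gives (i).

If the marks are equal, then by (M2) the type is $B$, $C$ or $D$, both
marks are $2$, and $i=1$. Hence $p_2=p_1$ and $R=1$. The only other nonzero
label of $\lam_1$ is thus a $1$ at a special node, which we move to $s_0$.
Then $\lam_1=p_1(\omega_{t_1}^\vee-\omega_{t_2}^\vee)$. As
$\omega_j^\vee=e_1+\dots+e_j$ at every node of mark $2$, both $\lam_1$ and
$\lam=t_1\lam_1$ have the form in (ii).
\end{proof}

\begin{lemma}\label{quadric}
Let $\lam=\pm e_j$.
\begin{enumerate}
\item[a)] In types $B$ and $C$, $\lam$ is a chain. In type $B$ a short node
is fired only in passing from length $n$ to $n-1$, and $\ell(-e_1)=2n-1$.
\item[b)] In type $D$, if $\lam$ is palindromic, then it is a chain or
equals $-e_1$.
\end{enumerate}
In types $B$ and $D$, the negative node of $-e_1$ is the special node $s_1$.
\end{lemma}

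\begin{proof}
Firing from $-e_1$ gives
\begin{align*}
B_n:&\quad -e_1\da\cdots\da-e_n\da e_n\da\cdots\da e_1,\\
C_n:&\quad -e_1\da\cdots\da-e_n\da e_n\da\cdots\da e_1\da0,\\
D_n:&\quad -e_1\da\cdots\da-e_{n-1}\da\pm e_n\da e_{n-1}\da\cdots\da e_1 .
\end{align*}
By \eqref{hull}, nothing else lies below $-e_1$. This proves (a). In type
$D$ only the length $n-1$ occurs twice, so a palindromic $\lam$ with
$d\ge n$ has $d=2n-2$.
\end{proof}

\section{Parabolic orbits}

We need two ways of recognizing a parabolic element. The first is, up to
symmetry, the criterion for dominant elements in \cite{BM1}.

\begin{lemma}\label{special}
If $\lam$ has only one negative node, and that node is special with label
$-1$, then $\lam$ is parabolic.
\end{lemma}

\begin{proof}
Move the node to $s_0$, so that $\lam$ is dominant and $\theta(\lam)=2$.
The set $I$ of nodes with nonpositive label is proper, by \eqref{level}. A
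positive affine root that is negative on $\lam$ has the form
$1-\gamma=a_{s_0}+(\theta-\gamma)$ with $\gamma(\lam)=2$. Here
$\theta-\gamma$ is a sum of simple roots that vanishes on $\lam$, so
$1-\gamma$ involves only the $a_t$ with $t\in I$. This applies to each root
$t_1\cdots t_{j-1}a_{t_j}$, and by induction every $t_j$ lies in $I$. Thus
$\lam\in\tilde W_I\,o$. Having no positive label on $I$, it is the largest
element of that orbit.
\end{proof}

\begin{lemma}\label{longchain}
Outside type $A$, a chain $\lam$ for which every $t_i$ is long is
parabolic.
\end{lemma}

\begin{proof}
The label of $t_i$ in $\lam_{i+1}$ is $p_i-p_{i+1}\ge0$, so
$t_{i+2}\ne t_i$. As the diagram is a tree, $I=\{t_1,\dots,t_d\}$ is a path
of type $A_d$ ending at the positive node of $o$. Hence $\tilde W_I\,o$ has
$d+1$ elements, which must be $\lam_0,\dots,\lam_d$.
\end{proof}

\section{Proof of the Smoothness Theorem~\ref{smooth}}

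Only (b) $\Rightarrow$ (c) needs proof. Let $y$ be the Schubert generator
of $H^2\LG$. We use the following case of the Chevalley formula
\cite[Corollary 11.3.17]{Kumar}. If $\mu$ is thin, with label $-p$ at its
negative node $t$, then
$$y\cap[X_\mu]=c\,[X_{t\mu}],\qquad
c=\begin{cases}p&\text{if $t$ is long,}\\ rp&\text{if $t$ is short.}\end{cases}$$

Suppose that $X_\lam$ satisfies integral duality and $d\ge1$. Then $\lam$
is palindromic. Whenever $b_i=b_{i-1}=1$, let $c_i$ be the coefficient $c$
for the element of length $i$ below $\lam$. Duality identifies
$y\,\cup:H^{2i-2}\to H^{2i}$ with $y\,\cap:H_{2d-2i+2}\to H_{2d-2i}$, so
$$c_i=c_{d+1-i}.$$
For $1\le i\le\min(g,d)$, Lemma~\ref{arm} and (M1) give $b_i=c_i=1$.
For these $i$, it follows that $\lam_{i-1}$ is thin, $t_i$ is long, and
$p_i=1$.

If $t_1$ is special, Lemma~\ref{special} applies. Assume it is not. Then
the type is not $A$ or $C$, and by Lemma~\ref{longchain} it is enough to
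show that $\lam$ is a chain with every $t_i$ long.

If $d\le2g$, this holds because each step is among the first $g$ or the
last $g$. If $d>2g$, apply Lemma~\ref{key} with $k=g$. Alternatives (i) and
(iii) are excluded, so up to symmetry $\lam=\pm e_j$ in type $B$ or $D$.
Also $\lam\ne-e_1$, since $t_1$ is not special. In type $D$,
Lemma~\ref{quadric} finishes the proof. In type $B$, $\lam$ is a chain in
which $c_i=1$ for $i\ne n$. If $d\ge n$, then $c_n=2$ forces $d=2n-1$, that
is, $\lam=-e_1$. Hence $d<n$, and only long nodes are fired. \qed

\section{The palindromy game II: thin elements}

In this section $n\ge2$, and $\lam$ is thin with label $-p$ at its negative
node $s$. Thus $\mu<\lam$ implies $\mu\le s\lam$. The two lemmas below take
the place of the $ABC$-moves and graph-splitting moves of \cite{BM1}.

A positive node $t$ is \emph{linked} to $s$ if $s$ and $t$ are the ends of
a full subdiagram that is a path, all of whose interior labels are zero.

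\begin{lemma}\label{path}
If $t$ is linked to $s$, then $a_t(\lam)\ge p$, unless the path from $s$ to
$t$ steps from a long node to a short one. In that case
$r\,a_t(\lam)\ge p$.
\end{lemma}

\begin{proof}
Let $v$ be the vertex of $\mathcal A$ opposite the wall $a_s=0$. For an
affine root $a$ with linear part $\alpha$,
\begin{equation}\label{dist}
|r_a\mu-v|^2=|\mu-v|^2+|\alpha^\vee|^2\,a(\mu)\,a(v).
\end{equation}
Positive roots have $a(v)\ge0$, so we recover the familiar fact that the
distance to $v$ is weakly increasing in the Bruhat order.

Let the path be $s,w_1,\dots,w_k=t$, and consider the positive root
$a=w_k\cdots w_1a_s$. It is $a_s$ plus a combination of the $a_{w_j}$. The
coefficient of $a_t$ is
$\kappa=\kappa(w_1,s)\kappa(w_2,w_1)\cdots\kappa(w_k,w_{k-1})$, which is
$r$ in the exceptional case and $1$ otherwise. Hence
$$a(\lam)=-p+\kappa\,a_t(\lam)>-p,\qquad a(v)=a_s(v)>0 .$$
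The roots $a$ and $a_s$ have the same length, so by \eqref{dist} the point
$r_a\lam$ is farther from $v$ than $s\lam$ is. It is therefore not below
$s\lam$, and so not strictly below $\lam$. Thus $a(\lam)\ge0$.
\end{proof}

\begin{lemma}\label{string}
Suppose that $p\ge2$, and that the dominant element of $W\lam$ has a label
at least $2$ at some node of $S$. Then $s\lam$ covers an element that is
not obtained from it by firing. In particular, $s\lam$ is not thin.
\end{lemma}

\begin{proof}
Choose $x\in\mathcal A$ and put $z=\lam-x$. The roots positive on $z$ form
a positive system $\Psi$. Since $|\alpha(x)|<1$ for all roots, $\lam$ is
dominant for $\Psi$. By hypothesis, some simple root $\gamma$ of $\Psi$ has
$\gamma(\lam)\ge2$, and so $k=\lfloor\gamma(z)\rfloor\ge1$.

For $0\le j\le k$, the point $z-j\gamma^\vee$ lies between $z$ and
$r_\gamma z$, so every root of $\Psi-\{\gamma\}$ is positive on it. These
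roots take integer values on $\gamma^\vee$, with sum zero. Therefore
\eqref{length} gives
$$\ell(\lam-j\gamma^\vee)=\ell(\lam)-k+\bigl\lfloor|\gamma(z)-2j|\bigr\rfloor .$$
Each $\lam-j\gamma^\vee$ is the image of $\lam$ under an affine reflection,
hence is comparable with $\lam$.

Since $\gamma(z)\notin\bz$, taking $j=k$ lowers the length by one. Thus
$\lam-k\gamma^\vee=s\lam=\lam+p\alpha_s^\vee$, which means that
$\gamma=-\alpha_s$ and $k=p\ge2$. Taking $j=1$ now lowers the length by
two, so $s\lam$ covers $\lam+\alpha_s^\vee$. The difference of these two
elements is parallel to $\alpha_s^\vee$. It cannot come from a firing,
because $s$ is a positive node of $s\lam$ and no other $\alpha_t^\vee$ is
parallel to $\alpha_s^\vee$.
\end{proof}

\section{Proof of the Palindromy Theorem~\ref{pal}}

Closed parabolic orbits and chains are palindromic, and (c) and (d) are
checked in \S\ref{s:spiral}. In type $A_1$ every element is a chain.

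For the converse, let $\lam$ be palindromic, but neither parabolic nor a
chain. Then $n\ge2$. By Lemma~\ref{arm}, $b_i=b_{d-i}=1$ for
$i\le\min(h,d)$. Hence
\begin{equation}\label{top}
d\ge2h+2,\qquad\lam_0,\dots,\lam_{h-1}\text{ are thin},
\end{equation}
and in type $G_2$ the element $\lam_3$ is thin as well. If $t_1$ is
special, then $p_1\ge2$ by Lemma~\ref{special}.

\subsection{Type $A$}

Every node is special, so $p_1\ge2$. The positive labels of $\lam$ add up
to $p_1+1<2p_1$. If there were two or more positive nodes, two of them
would be linked to $t_1$, contradicting Lemma~\ref{path}. So there is just
one. Moving it to $s_0$ gives $\lam=-p_1\omega_{t_1}^\vee$.

If $t_1$ is not adjacent to $s_0$, then $\lam_1$ has two negative nodes,
and by Lemma~\ref{string} it covers a third element. Thus $b_{d-2}\ge3$.
But $b_2\le2$, since the element of length one has two positive nodes. So
$t_1$ is adjacent to $s_0$, and Proposition~\ref{spiral} gives case (c).

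\bigskip
From now on the type is not $A$. Then $h\ge2$, so $\lam$ and $\lam_1$ are
thin.

\subsection{Special case}

Suppose that $t_1$ is special, and move it to $s_0$. Then $\lam$ is
dominant and $p_1\ge2$. By Lemma~\ref{string}, every label on $S$ is $0$ or
$1$. Some positive node is linked to $s_0$, so Lemma~\ref{path} shows that
$2\le p_1\le r$. It also shows that no path of long nodes joins $s_0$ to a
positive node. Outside type $C$, all positive nodes are therefore short.

\medskip\noindent
$B_n$, $F_4$: Here $\theta(\lam)=p_1+1=3$. This is impossible, as the short
nodes have even marks.

\medskip\noindent
$G_2$: Here $\lam=[-2,0,1]\da[2,-2,1]$. So $d=5$ by Lemma~\ref{arm},
contrary to \eqref{top}.

\medskip\noindent
$C_n$: Again $\theta(\lam)=3$, so the positive nodes are $s_n$ and one
$s_j$ with $0<j<n$. If $j=1$, reversing the diagram turns $\lam$ into the
chain $[1,0,\dots,0,1,-2]=-e_n$. If $j>1$, then in $\lam_1$ the label $1$
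at $s_j$ is linked by short nodes to the label $-2$ at $s_1$, contrary to
Lemma~\ref{path}.

\medskip
So $t_1$ cannot be special.

\subsection{Non-special case}

Apply Lemma~\ref{key} with $k=h$. Alternative (i) contradicts \eqref{top}.
In alternative (ii) the dominant element of $W\lam$ is $p_1\omega_1^\vee$,
so $p_1=1$ by Lemma~\ref{string}. Lemma~\ref{quadric} then says that $\lam$
is a chain or $t_1$ is special, and both are excluded.

Thus (iii) holds. Put $p=p_i$, and let $c\ge0$ be the label of $t_{i+1}$ in
$\lam_{i-1}$, so that
$$p_{i+1}=rp-c>p .$$
By Lemma~\ref{path}, either $c=0$ or $c\ge p$. In particular $c=0$ when
$r=2$. If $c=0$ and $i>1$, then $t_{i-1}\ne t_{i+1}$, because $t_{i-1}$ is
a positive node of $\lam_{i-1}$. Recall also that $i<h$ and
$2\le m_{t_1}<\dots<m_{t_i}$.

\medskip\noindent
$C_n$: We have $i=1$, and by symmetry $t_1=s_{n-1}$, $t_2=s_n$. By
\eqref{level}, $\lam_1=[1,0,\dots,0,p,-2p]=-pe_n$. So $\lam$ has the form
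(ii), which was excluded.

\medskip\noindent
$F_4$: We have $t_i=s_3$ and $t_{i+1}=s_2$. If $i>1$, then $t_{i-1}=s_4$
has mark $2$, so $i=2$. In either case $\lam_{i+1}$ is thin by \eqref{top}.
The labels of $\lam_i$ at $s_2,s_3$ are $-2p,p$, so by \eqref{level} its
label at $s_1$ is at most $p$. Firing $s_2$ makes both $s_1$ and $s_3$
negative, a contradiction.

\medskip\noindent
$G_2$: We have $i\le2$ and $c<2p$, and
$$\lam_i=[1+3p-2c,\;c-3p,\;p]\ \da\ \lam_{i+1}=[1-c,\;3p-c,\;c-2p].$$
Since $\lam_{i+1}$ is thin, $c\le1$. If $c=1$, then $p=1$ and
$\lam_i=[2,-2,1]$, so $d\le6$, contrary to \eqref{top}. If $c=0$, then
$i=1$ and $\lam_3=[1,-3p,2p]$. This element is thin, which contradicts
Lemma~\ref{path}.

\medskip\noindent
$B_n$: We have $i=1$, $t_1=s_n$ and $t_2=s_{n-1}$. The labels at
$s_0,\dots,s_{n-2}$ are the same in $\lam$ and $\lam_1$, and contribute
$2p+1$ to \eqref{level}. By Lemma~\ref{path} for $\lam_1$, any of these
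nodes that is linked to $s_{n-1}$ has label at least $2p$. So none of mark
$2$ is positive, and only one of $s_0,s_1$ is. Moving it to $s_0$ gives
$\lam=-p\,\omega_n^\vee$, and $p=1$ by Lemma~\ref{string}.
Proposition~\ref{typeB} now forces $n=3$. The images of $-\omega_3^\vee$
under the symmetries are itself and $3\omega_1^\vee-\omega_3^\vee$, and
only the latter lies in $Q^\vee$. This is case (d). \qed

\section{The spiral varieties and the exception in type $B$}\label{s:spiral}

The first proposition is known from \cite{Mitchell,BM1}. The recursion in
its proof is a combinatorial form of Mitchell's filtration.

\begin{proposition}\label{spiral}
In type $A_n$ with $n\ge2$, an element of $Q^\vee$ is spiral if and only if
its nonzero labels are $k+1$ and $-k$, at adjacent nodes, for some $k\ge1$.
Such an element is palindromic.
\end{proposition}

\begin{proof}
Start from such a labelling and fire $n$ times. The fired nodes run around
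the cycle, away from the label $k+1$. The result is the same pattern, with
the same orientation and with $k-1$ in place of $k$. Its label $1-k$ sits
at the next node in the direction of travel. So $t_1,\dots,t_{kn}$ run
around the cycle in one direction. By symmetry every such sequence occurs,
and the element lies in $Q^\vee$ exactly when $t_{kn}=s_0$. This proves the
first statement.

Up to symmetry the element is $-k\omega_n^\vee$, which is $(0,\dots,0,k)$
in $P^\vee=\bz^{n+1}/\bz(1,\dots,1)$. By \eqref{length} and \eqref{hull},
its Poincar\'e polynomial is
$$P_{n,k}=\sum_x q^{\ell(x)},\qquad\ell(x)=\sum_{i<j}f(x_i-x_j),$$
where $x$ runs over the nonnegative integer vectors with sum $k$. The terms
with $x_1=0$ contribute $q^kP_{n-1,k}$. On the others, the map
$x\mapsto(x_2,\dots,x_{n+1},x_1-1)$ preserves $\ell$, because
$f(m)=f(1-m)$. Hence
$$P_{n,k}=P_{n,k-1}+q^kP_{n-1,k},\qquad P_{0,k}=P_{n,0}=1 .$$
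So $P_{n,k}$ is the Gaussian binomial coefficient $\binom{n+k}{k}_q$, which
is palindromic.
\end{proof}

\begin{proposition}\label{typeB}
In type $B_n$, the element $\lam=-\omega_n^\vee$ is palindromic if and only
if $n=3$.
\end{proposition}

\begin{proof}
In coordinates, $\lam=(-1,\dots,-1)$ and $d=n^2$. By \eqref{hull}, the
elements below $\lam$ are the vectors in $\{0,\pm1\}^n$ with an even number
of zeros. By \eqref{length}, changing the coordinates of $\lam$ in a set
$J$ to $+1$ lowers the length by $\sum_{j\in J}(n+1-j)$, and changing the
last two to $0$ lowers it by $4$.

If $n\ge4$, this gives $b_{d-4}\ge3$. By Bott's formula \cite{Bott}, the
Poincar\'e series of $\LG$ is $\prod_{i=1}^n(1-q^{2i-1})^{-1}$, so
$b_4\le2$.

If $n=3$, the elements below $\lam$ are the eight sign vectors and the
chain of six vectors $\pm e_j$. The Poincar\'e polynomial is
$$q^3(1+q)(1+q^2)(1+q^3)+(1+q+\dots+q^5),$$
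with coefficients $1,1,1,2,2,2,2,1,1,1$.
\end{proof}

\end{document}
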